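\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sem}{\mathrm{ss}}
\newcommand{\ev}{\mathrm{ev}}

\title{\bf Non-triangular Poisson structures on inhomogeneous orthogonal groups of arbitrary signature}
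\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-triangular classical $r$-matrices on inhomogeneous $o(p,q)$, $p+q\geq4$, are studied. If the homogeneous part is undeformed, each of them is, in any signature, a twisted $\kappa$-deformation plus resonant terms of positive integer weight. This yields a parametrization of the solutions of $[b,b]=t\Om$, $t\neq0$, and the list of their closed orbits. Without any assumption on the homogeneous part, the same normal form holds when $\min(p,q)\leq2$ or $p+q\leq6$, and it fails in signature $(3,4)$. In dimension four the non-triangular solutions are listed for all signatures.
\end{abstract}

\section{Introduction}

Zakrzewski \cite{Z} showed that, for $n=p+q\geq4$, the Lie bialgebra structures on inhomogeneous $o(p,q)$ correspond to the solutions $r=a+b+c$ of an equation $[r,r]=t\Om$ with one real parameter $t$. Here $c$ is the component which deforms $o(p,q)$ itself. For the Poincar\'e algebra, $(p,q)=(1,3)$, he tabulated the solutions with $c\neq0$ or $t=0$. He left open the modified Yang--Baxter equation $[b,b]=t\Om$, $t\neq0$, whose counterpart for simple Lie algebras had been solved by Belavin and Drinfeld \cite{BD}.

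Stachura \cite{St} related this equation to subalgebras of $o(p+1,q)$ or $o(p,q+1)$ complementary to $o(p,q)$, and discussed further examples. Its solutions are also the same thing as metric Lie algebras of constant curvature $t$. In that language Boucetta \cite{Bou} has classified the Lorentzian ones of dimension at most four, with partial results in higher dimensions. The classification of $r$-matrices for all real forms of inhomogeneous $o(4,\C)$ was proposed in \cite{BLT}.

We treat the case $t\neq0$ in every dimension $n\geq4$ and every signature. Our main result is a normal form. It consists of a twisted $\kappa$-deformation, of the kind found in \cite{Z}, and of terms which can be present only when the eigenvalues of the twisting element satisfy a resonance condition. The normal form exists in every signature if $c=0$. It exists for every $r$ if a certain Witt index is at most three, and this bound is optimal. As an application we list the non-triangular solutions in dimension four. The list supplies the missing part of the table of \cite{Z} and covers the Kleinian signature $(2,2)$ as well.

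Sect.~2 fixes the notation and restates the problem in terms of subalgebras and cocycles. The general theorems are stated in Sect.~3 and the four-dimensional table in Sect.~4. The proofs occupy Sections 5--8. Unless we complexify explicitly, we work over $\R$, in finite dimension.

\section{Preliminaries}

\subsection{Classical $r$-matrices}

Let $V$ have dimension $n\geq4$ and a scalar product $g$ with $p$ positive and $q$ negative squares. We identify $V^*$ with $V$ and put $\fh=o(V)$, $\fg=V\rtimes\fh$. As in \cite{Z},
\[
\Om_{v,w}z=g(w,z)v-g(v,z)w,\qquad [Y,\Om_{v,w}]=\Om_{Yv,w}+\Om_{v,Yw}\quad(Y\in\fh).
\]
For subspaces $A,B$, the span of the $\Om_{v,w}$ with $v\in A$, $w\in B$ is written $\Om_{A,B}$. The semisimple part of an operator $Y$ is $Y_{\sem}$.

An element of $\Ext^2\fg$ is written $r=a+b+c$ with $a\in\Ext^2V$, $b\in V\wedge\fh$, $c\in\Ext^2\fh$. It is also viewed as a map $\fg^*\to\fg$, by contraction from the left. In particular $b$ defines a map $V\to\fh$, with $(v\wedge Y)(w)=g(v,w)Y$. We put
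\[
b_x(v)=\Om_{x,v}\quad(x\in V),\qquad \tau(b)=\sum_{j,k} g^{jk}\,b(e_j)e_k\in V,
\]
where $(e_j)$ is any basis. By \cite[Sect.~3]{Z}, taking coboundaries gives a bijection between the solutions of
\begin{equation}\label{YB}
[r,r]=t\Om\qquad(t\in\R)
\end{equation}
and the Lie bialgebra structures on $\fg$. The Schouten bracket and the element $\Om\in\Ext^2V\wedge\fh$ are normalized by
\[
\tfrac12\langle[r,r],\alpha_1\wedge\alpha_2\wedge\alpha_3\rangle=\sum_{\rm cyclic}\langle[r\alpha_1,r\alpha_2],\alpha_3\rangle,\qquad
\tfrac12\langle\Om,v\wedge w\wedge\gamma\rangle=\gamma(\Om_{v,w})
\]
for $\alpha_j\in\fg^*$, $v,w\in V$, $\gamma\in\fh^*$. In components, (\ref{YB}) reads
\begin{equation}\label{comp}
[c,c]=0,\qquad[b,c]=0,\qquad2[a,c]+[b,b]=t\Om,\qquad[a,b]=0.
\end{equation}
Two solutions are \emph{equivalent} if they are conjugate under $V\rtimes O(V)$. From now on $t\neq0$ is fixed.

\subsection{Subalgebras and cocycles}

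Let $W=V\oplus\R e$ be an orthogonal sum with $g(e,e)=t$, and let $Q(w)=g(w,w)$. The Witt index of $W$ is
\[
\iota=\min(p+1,q)\ \text{ if }t>0,\qquad \iota=\min(p,q+1)\ \text{ if }t<0.
\]
Put $\fs=o(W)=\fh\oplus\fq$, where $\fq=\Om_{e,V}$. Give $\fd=\fs\ltimes\fs^*$ the invariant scalar product defined by the duality. Annihilators are marked by $\circ$. For $w\neq0$ let $\fs_w$ be the stabilizer of $w$ and let $\fg_w=\fs_w\oplus\fs_w^\circ$. This is a Lagrangian subalgebra of $\fd$.

The rule $\langle v,\Om_{e,v'}\rangle=g(v,v')$ identifies $V$ with $\fh^\circ$, hence $\fg$ with $\fg_e$, and $\fg^*$ with the Lagrangian complement $\fq\oplus\fq^\circ$. We have $[\fg,\fg^*]\subset\fg^*$ and $[\fg^*,\fg^*]\subset\fg$. The Lagrangian complements of $\fg$ are the graphs
\[
\La_r=\{\alpha+r\alpha:\alpha\in\fg^*\},\qquad r\in\Ext^2\fg,
\]
and $r\mapsto\La_r$ commutes with the action of $V\rtimes O(V)$.

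Every Lagrangian subspace of $\fd$ has the form
\begin{equation}\label{lag}
\{Y+\xi:\ Y\in\fl,\ \xi\in\fs^*,\ \xi|_{\fl}=\omega(Y,\cdot)\}
\end{equation}
for a unique subspace $\fl\subset\fs$ and a unique $\omega\in\Ext^2\fl^*$. A non-zero $w\in W$ will be called \emph{admissible} if $\fl w=w^\perp$ and $\omega$ is non-degenerate on $\fl_w=\fl\cap\fs_w$. The description by pairs $(\fl,\omega)$ goes back to Stolin \cite{Sto}. For $a=c=0$ the following dictionary is that of \cite{St}.

\begin{Prop}\label{dict}
The solutions of (\ref{YB}) correspond bijectively to the pairs consisting of a subalgebra $\fl\subset\fs$ and a $2$-cocycle $\omega$ on $\fl$ for which $e$ is admissible. The Lie algebra dual to $\fg$ is isomorphic to $\La_r$. Moreover:
\begin{enumerate}
\item A vector $w\neq0$ is admissible if and only if $\La_r\cap\fg_w=0$.
\item $\fl=\ell(V)\oplus\fl_e$, where $\ell(v)=\Om_{e,v}+b(v)$ and $\fl_e=\im c$. The restriction of $\omega$ to $\fl_e$ is inverse to $c$. If $c=0$, then $\omega(\ell(v),\ell(w))=\langle a,v\wedge w\rangle$.
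\item Translations fix $\fl$ and replace $\omega$ by $\omega+d\eta$, where $\eta$ runs over the elements of $\fl^*$ which vanish on $\fl_e$.
\end{enumerate}
\end{Prop}

\begin{proof}
A Lagrangian subspace is a subalgebra exactly when the $3$-form $\langle[\cdot,\cdot],\cdot\rangle$ vanishes on it. Since $[\Om_{e,v},\Om_{e,w}]=-t\Om_{v,w}$, the restriction of this form to $\La_r\cong\fg^*$ is $\frac12([r,r]-t\Om)$. On the other hand, (\ref{lag}) is a subalgebra exactly when $\fl$ is a subalgebra and $d\omega=0$. The $\fg^*$-component of $[\alpha_1+r\alpha_1,\alpha_2+r\alpha_2]$ is $\ad^*_{r\alpha_1}\alpha_2-\ad^*_{r\alpha_2}\alpha_1$, which is the dual bracket.

Project the intersection of (\ref{lag}) with $\fg_w$ to $\fs$. The kernel is $(\fl+\fs_w)^\circ$ and the image is the radical of $\omega|_{\fl_w}$. As $\fs w=w^\perp$, this proves 1 and the bijection. Statement 2 is read off from $\La_r$. The translation by $\eta\in\fh^\circ$ sends $Y+\xi$ to $Y+\xi+\eta([Y,\cdot])$, which gives 3.
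\end{proof}

We write $\chi(Y)=\tr\ad_{\fl}Y$ for $Y\in\fl$.

\subsection{Two facts about cocycles}

The first is a theorem of Chu \cite{Chu}; see also \cite{LM}.

\begin{Thm}\label{chu}
A unimodular Lie algebra with a non-degenerate $2$-cocycle is solvable.
\end{Thm}

\begin{Lem}\label{trace}
Let $\omega$ be a $2$-cocycle on a Lie algebra $\ff$ and let $z\neq0$ be central in $\ff$. Then $\omega(z,[\ff,\ff])=0$. Suppose also that $M'\subset\ff$ is a non-zero subspace on which $[m,m']=B(m,m')z$, with $B$ non-degenerate. Then $\omega(z,Y)=0$ whenever $[Y,M']\subset M'$.
\end{Lem}

\begin{proof}
The first assertion is the cocycle identity. The same identity gives
\[
B(m,m')\,\omega(z,Y)+\omega([Y,m],m')+\omega(m,[Y,m'])=0.
\]
Contract this with the bivector $B^{-1}$. The last two terms disappear, because $\ad Y$ preserves $B$.
\end{proof}

\section{Normal forms in arbitrary signature}

Let $x\in V$ satisfy $g(x,x)=-t$, and let $E$ be its orthogonal complement in $V$. We call a solution \emph{standard} if it has the form
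\begin{equation}\label{stand}
r_0=b_x+x\wedge X+c_0,\qquad X\in o(E),\quad c_0\in\Ext^2o(E),\quad[c_0,c_0]=0,\quad Xc_0=0.
\end{equation}
Here $b_x$ is the $\kappa$-deformation, and $b_x+x\wedge X$ is the family of solutions given in \cite{Z}. Since $o(E)$ fixes $x$ and $b_x$, the last two conditions in (\ref{stand}) are just what (\ref{comp}) requires. A solution is in \emph{normal form} if
\begin{equation}\label{normal}
r=r_0+r_1+\dots+r_m,\qquad r_0\text{ as in (\ref{stand})},\qquad X_{\sem}\,r_k=k\,r_k .
\end{equation}
In that case $\exp(-sX_{\sem})\,r\to r_0$ as $s\to+\infty$.

\begin{Thm}\label{main}
Let $n\geq4$, $t\neq0$, and let $r$ solve (\ref{YB}). Assume one of the following:
\begin{enumerate}
\item[(A)] the Lie algebra $\im c$ is unimodular (for instance $c=0$);
\item[(B)] the dual Lie algebra is solvable;
\item[(C)] $\iota\leq3$ (for instance $\min(p,q)\leq2$, or $n\leq6$).
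\end{enumerate}
Then a translation brings $r$ to a normal form (\ref{normal}). The terms $r_3,r_4,\dots$ of this form are determined by $x,X,c_0,r_1,r_2$, and they vanish if $r_1=r_2=0$.

The bound in (C) is optimal. For $(p,q)=(3,4)$ and $t=1$ there is a solution whose equivalence class has no standard solution in its closure.
\end{Thm}

For the equation $[b,b]=t\Om$ the normal form can be made canonical.

\begin{Thm}\label{bthm}
Let $n\geq4$, $t\neq0$, and let the signature be arbitrary. The solutions of $[b,b]=t\Om$ correspond bijectively and $O(V)$-equivariantly to the quadruples $(x,X,\beta,N)$ of the following kind: $g(x,x)=-t$, $X\in o(E)$, $\beta\colon E\to o(E)$ is linear, $N\colon E\to E$ is symmetric, $\tau(\beta)=0$, and
\begin{gather}
[X,\beta(v)]-\beta(Xv)=\beta(v),\qquad[X,N]=2N,\label{weights}\\
[\beta(v),\beta(w)]-\beta([v,w]_\beta)=2t\,(\Om_{Nv,w}+\Om_{v,Nw}),\label{gauss}\\
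\beta(v)Nw-\beta(w)Nv=N[v,w]_\beta\label{codazzi}
\end{gather}
for $v,w\in E$, where $[v,w]_\beta=\beta(v)w-\beta(w)v$. The operator $N$ is nilpotent and is determined by $\beta$. With $\beta$ and $N$ extended by zero on $x$,
\begin{equation}\label{bform}
b=b_x+x\wedge X+(\beta-2\,b_x\circ N)\circ(1+N)^{-1},\qquad x=\frac{\tau(b)}{n-1},\qquad X=-\frac{b(x)}{t}.
\end{equation}
\end{Thm}

In particular every solution satisfies
\begin{equation}\label{length}
g(\tau(b),\tau(b))=-(n-1)^2\,t .
\end{equation}
Equations (\ref{gauss}) and (\ref{codazzi}) say that $\beta$ is the Levi-Civita connection of a conformally flat metric Lie algebra of dimension $n-1$, with Schouten operator $2tN$. By (\ref{weights}), $1+X$ is a derivation of that algebra.

\begin{Cor}\label{closed}
Let $b$ solve $[b,b]=t\Om$, with $n\geq4$, $t\neq0$, and let $x,X$ be as in (\ref{bform}).
\begin{enumerate}
\item The closure of the $O(V)$-orbit of $b$ contains $b_x+x\wedge X$.
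\item If $1$ is not an eigenvalue of $X$ on $E\otimes o(E)$, then $b=b_x+x\wedge X$.
\item The orbit of $b$ is closed if and only if $b=b_x+x\wedge X$ and $X$ is semisimple. Thus the closed orbits correspond bijectively to the semisimple $O(E)$-orbits in $o(E)$.
\end{enumerate}
\end{Cor}

\section{The case of dimension four}

Let $n=4$ and $g(x,x)=-t$. If $E$ is indefinite, choose a basis $e_+,e_-,e_1$ of $E$ whose only non-zero products are $g(e_+,e_-)=1$ and $g(e_1,e_1)=\varepsilon=\pm1$. Put $H=\Om_{e_+,e_-}$ and $X_+=\Om_{e_+,e_1}$, so that $He_\pm=\pm e_\pm$ and $[H,X_+]=X_+$.

\begin{Thm}\label{four}
For $n=4$, $t\neq0$ and any signature, the solutions of (\ref{YB}) are, up to equivalence, those of Table~\ref{tab}. Rows 2--6 occur only when $E$ is indefinite. Solutions from different rows are inequivalent.
\end{Thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
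\hline
$c$ & $b$ & $a$ & row\\
\hline\hline
$0$ & $b_x+x\wedge X$, \ $X\in o(E)$ & $0$ & 1\\ \hline
$0$ & $b_x+x\wedge H$ & $x\wedge e_+$ & 2\\ \hline
$0$ & $b_x+2x\wedge H$ & $e_1\wedge e_+$ & 3\\ \hline
$0$ & $b_x+\frac12x\wedge H+e_+\wedge X_+$ & $0$ & 4\\ \hline
$0$ & $b_x+(x+e_+)\wedge H$ & $\alpha\,x\wedge e_+$ & 5\\ \hline
$H\wedge X_+$ & $b_x+\alpha\,x\wedge X_+$ & $0$ & 6\\ \hline
\end{tabular}
\caption{Non-triangular solutions for $n=4$; $g(x,x)=-t$, $\alpha\in\R$.}\label{tab}
\end{table}

In signature $(2,2)$ all six rows occur for both signs of $t$. In signature $(1,3)$, rows 1--3 and 6 are in \cite{Z}, and the classification of the components $b$ with $c=0$ amounts to the four-dimensional classification of \cite{Bou}. The component $b$ of row 5 belongs to a family considered in \cite{St}.

\section{The proof under (A) or (B)}

Let $(\fl,\omega)$ be the pair of a solution $r$. The idea is to move from $e$ to an admissible null vector. Such a vector is rescaled by an element of $\fl$, and this element provides the grading in (\ref{normal}).

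\subsection{The grading}

If $y$ is null and admissible, then $y\in y^\perp=\fl y$. Hence there is exactly one $D\in\fl$ with
\begin{equation}\label{D}
Dy=-y,\qquad\omega(D,\fl_y)=0 .
\end{equation}

\begin{Lem}\label{grading}
Let $2e=u+y$ with $u,y$ null and $y$ admissible, and let $D$ satisfy (\ref{D}). Suppose that $D_{\sem}u=u$ and that some subspace $\fm\subset\fl$ satisfies
\[
\fl_e+\fl_y\subset\fm,\qquad[D,\fm]\subset\fm,\qquad\omega(D,\fm)=0 .
\]
Then a translation brings $r$ to a normal form with the properties stated in Theorem~\ref{main}. In it $x=\frac12(u-y)$, and $X$ is the operator induced by $D$ on $y^\perp/\R y\cong E$.
\end{Lem}

\begin{proof}
The space $\{d\eta:\eta\in\fl^*,\ \eta|_{\fm}=0\}$ is $D$-invariant and contains $D\omega=d(\omega(D,\cdot))$. So $\omega$ differs by an element of this space from its component in the generalized kernel of $D$. By Proposition~\ref{dict}, a translation replaces $\omega$ by that component. The hypotheses are not affected. The element $D_{\sem}$ normalizes $\fl$ and now annihilates $\omega$, so it preserves $\La_r$.

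We have $u=e+x$ and $y=e-x$, with $x\in V$ and $g(x,x)=-t$. Put $K=-t^{-1}\Om_{e,x}$. Then $Ku=u$, $Ky=-y$, $KE=0$, and $D_{\sem}=K+T$ with $T\in o(E)$. The eigenspaces of $\ad K$ are
\[
\fs=\Om_{y,E}\oplus\bigl(\R K\oplus o(E)\bigr)\oplus\Om_{u,E},\qquad\fd=\fd^{-1}\oplus\fd^0\oplus\fd^1 .
\]
As an element of $\fs^*$, the vector $x$ is the coefficient of $K$ in the first decomposition. The pair of $b_x$ is $(\R K\oplus\Om_{u,E},\,0)$. Therefore
\[
\fg_y=\fd^{-1}\oplus o(E)\oplus\R x,\qquad\La_{b_x}=\fd^{1}\oplus o(E)^*\oplus\R K .
\]
These are complementary Lagrangian subspaces, invariant under $K$ and $T$.

Since $y$ is admissible, $\La_r$ is the graph over $\La_{b_x}$ of some $\rho\in\Ext^2\fg_y$. Write $\rho=\rho_0+\rho_1+\rho_2$ with $K\rho_j=-j\rho_j$. From $(K+T)\rho=0$ we get $T\rho_j=j\rho_j$. Also
\[
\rho_0=x\wedge X+c_0\qquad\text{with }X\in o(E),\ c_0\in\Ext^2o(E).
\]
Let $\La(\zeta)$ be the graph of $\rho_0+\zeta\rho_1+\zeta^2\rho_2$. Then
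\[
\La(1)=\La_r,\qquad\exp(sT)\La(\zeta)=\La(\zeta\exp s),\qquad\La(0)=\La_{b_x+\rho_0},
\]
the last equality because $\rho_0\in\Ext^2\fg$. For small $\zeta$ it follows that $\La(\zeta)=\La_{r(\zeta)}$, where $r(\zeta)=\sum_k\zeta^kr_k$ is analytic and $r_0=b_x+\rho_0$. Comparing coefficients gives $Tr_k=kr_k$, so the sum is finite. For large $s$ we have $\exp(-sT)\,r=r(\exp(-s))$, whence $r=\sum_kr_k$. As a limit of solutions, $r_0$ is a solution, so it is standard. The curve $\La(\zeta)$ is determined by its $2$-jet at $0$, and it is constant if this jet is constant. This proves the assertions about $r_3,r_4,\dots$

It remains to show that $T=X_{\sem}$. The element $K+\rho(K)$ of $\La_r$ has the form $D'+\xi$ with $D'\in K+X+\Om_{y,E}$ and $\xi\in\fs_y^\circ$. Thus $D'$ satisfies (\ref{D}), and $D'=D$. So $D$ induces $X$ on $y^\perp/\R y$, while $D_{\sem}$ induces $T$.
\end{proof}

\subsection{Semi-invariants}

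By a \emph{proper semi-invariant} we mean a homogeneous polynomial $f$ on $W$, of degree $\delta\geq1$ and not divisible by $Q$, such that
\[
df_w(Yw)=\theta(Y)f(w)\qquad(Y\in\fl,\ w\in W)
\]
for some $\theta\in\fl^*$. Let $L$ be the connected subgroup of $O(W)$ with Lie algebra $\fl$. The cone $\R_+Le$ is open in $W$, so $f(e)\neq0$.

\begin{Lem}\label{semi}
If there is a proper semi-invariant $f$, then the hypotheses of Lemma~\ref{grading} hold with
\[
u=\frac{t}{\delta f(e)}\,\nabla f(e),\qquad y=2e-u,\qquad\fm=\fl_e=\fl_y .
\]
Moreover $Du=u$.
\end{Lem}

\begin{proof}
Put $F=\nabla f$. The function $Q\cdot g(F,F)/f^2$ is $L$-invariant and of degree zero, hence constant on an open cone. So $Q\cdot g(F,F)$ is a constant multiple of $f^2$. Since $Q$ is irreducible and does not divide $f$, we get $g(F,F)=0$.

Differentiating and using the symmetry of the Hessian gives $dF_w(F(w))=0$. Thus $F$ and $f$ are constant along the integral curves of $F$, and these curves are straight lines:
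\begin{equation}\label{line}
F(w+sF(w))=F(w),\qquad f(w+sF(w))=f(w)\qquad(s\in\R).
\end{equation}
(These are the quasi-translations of Gordan and Noether; see \cite{dB}.) By Euler's formula $g(u,e)=t$, so $y$ is null. By (\ref{line}), $f(y)\neq0$ and $F(y)$ is a non-zero multiple of $u$.

Differentiating the condition of semi-invariance gives
\begin{equation}\label{equiv}
YF(w)=dF_w(Yw)-\theta(Y)F(w).
\end{equation}
If $Y\in\fl$ annihilates $e$ or $y$, then $\theta(Y)=0$, and (\ref{equiv}) shows that $Yu=0$. Hence $\fl_e=\fl_y$. Counting dimensions gives $\fl y=y^\perp$, so $y$ is admissible. The element $D$ normalizes $\fl_y$. Finally, $Dy=-y$ implies $\theta(D)=-\delta$, and (\ref{equiv}) gives $DF(y)=-(\delta-1)F(y)+\delta F(y)=F(y)$.
\end{proof}

Under (B), the quotient $\fl$ of $\La_r$ is solvable. It has a common eigenvector $v\in W\otimes\C$, and $f(w)=|g(v,w)|^2$ is a proper semi-invariant. This settles case (B).

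\subsection{The Pfaffian}

Define $\sigma(w)\in\Ext^n\fl^*$ by
\[
\det(w',Y_1w,\dots,Y_nw)=g(w',w)\,\sigma(w)(Y_1,\dots,Y_n)\qquad(w'\in W).
\]
The left side vanishes when $g(w',w)=0$. So $\sigma$ is well defined and is a homogeneous polynomial of degree $n-1$ in $w$. It is $L$-equivariant. For $w\neq0$ we have $\sigma(w)\neq0$ exactly when $\fl w=w^\perp$, and then $\sigma(w)$ is a volume form on $\fl/\fl_w$. Let $\dim\fl_e=2k$, fix a volume form $\rm vol$ on $\fl$, and put
\[
\sigma(w)\wedge\omega^k=P(w)\,{\rm vol}.
\]
Then $P$ has degree $n-1$, and $P(w)\neq0$ exactly when $w$ is admissible. For $k=0$ this is the analogue of the determinant attached to a left-symmetric algebra in \cite{He}.

\begin{Lem}\label{pf}
If $\fl_e$ is unimodular, then $P=Q^jf$ for some $j\geq0$, where $f$ is a proper semi-invariant with $\theta=-\chi$. Whatever $\fl_e$ is, $\fl$ is not unimodular.
\end{Lem}

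\begin{proof}
Applying $Y\in\fl$ to the definition of $P$ gives
\[
dP_w(Yw)\,{\rm vol}+\sigma(w)\wedge Y(\omega^k)=-\chi(Y)P(w)\,{\rm vol}.
\]
The form $Y(\omega^k)$ is exact. For $w\in\R_+Le$ its restriction to $\fl_w$ is an exact form of top degree on a unimodular algebra, hence zero. So $dP_w(Yw)=-\chi(Y)P(w)$ on an open set, and therefore everywhere.

We must exclude that $P$ is a constant times a power of $Q$. In that case $\sigma$ has no zero on the complex quadric $\Sigma=\{Q=t\}\subset W\otimes\C$. Let $\widetilde L$ be the simply connected group with Lie algebra $\fl\otimes\C$. All its orbits in $\Sigma$ are open, so it acts transitively. By Theorem~\ref{chu}, the stabilizer of $e$ has a solvable Lie algebra, so its homotopy groups vanish in degrees $\geq2$. Since $\Sigma$ is homotopy equivalent to $S^n$,
\[
\pi_i(\widetilde L)\cong\pi_i(S^n)\qquad(i\geq3).
\]
As $n\geq4$, we get $\pi_3(\widetilde L)=0$. A non-trivial complex semisimple group has $\pi_3\neq0$, so $\widetilde L$ is solvable and hence contractible. This contradicts $\pi_n(S^n)\neq0$.

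Suppose finally that $\fl$ is unimodular. Then so is $\fl_e$, because it acts on $\fl/\fl_e\cong V$ by skew operators. The polynomial $f$ is then $L$-invariant, so $f^2/Q^\delta$ is constant. This is impossible, since $Q$ does not divide $f$.
\end{proof}

Lemmas \ref{pf}, \ref{semi} and \ref{grading} settle case (A).

\section{The proof for $a=c=0$}

\begin{proof}[Proof of Theorem~\ref{bthm}]
Fix $x$ with $g(x,x)=-t$, and put $u=e+x$, $y=e-x$, $K=-t^{-1}\Om_{e,x}$. For arbitrary $X\in o(E)$ and linear maps $\beta\colon E\to o(E)$, $N\colon E\to E$, consider
\begin{equation}\label{basis}
D=K+X,\qquad Y_v=\Om_{u,v}+\beta(v)+\Om_{y,Nv}\quad(v\in E).
\end{equation}
Using $[\Om_{u,v},\Om_{y,w}]=-2t(\Om_{v,w}+g(v,w)K)$ we find
\begin{align*}
[D,Y_v]&=\Om_{u,(1+X)v}+[X,\beta(v)]+\Om_{y,(X-1)Nv},\\
[Y_v,Y_w]&=\Om_{u,[v,w]_\beta}+[\beta(v),\beta(w)]-2t(\Om_{Nv,w}+\Om_{v,Nw})\\
&\qquad+2t\bigl(g(Nv,w)-g(v,Nw)\bigr)K+\Om_{y,\beta(v)Nw-\beta(w)Nv}.
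\end{align*}
So the elements (\ref{basis}) span a subalgebra in which the $Y_v$ form an ideal if and only if $N$ is symmetric and (\ref{weights})--(\ref{codazzi}) hold.

Assume these conditions. Then $N$ is nilpotent, since $[X,N]=2N$. It is determined by (\ref{gauss}), since $gl(E)$ acts faithfully on $\Ext^2E$ when $\dim E\geq3$. From
\[
-tD=\Om_{e,x}-tX,\qquad Y_v=\Om_{e,(1+N)v}+\Om_{x,(1-N)v}+\beta(v)
\]
we see that the subalgebra is complementary to $\fh$. By Proposition~\ref{dict}, with $\omega=0$, it defines a solution $b$, which is given by the first formula in (\ref{bform}) and has $b(x)=-tX$. On this subalgebra
\begin{equation}\label{chi1}
\chi(D)=n-1,\qquad\chi(Y_v)=g(\tau(\beta),v).
\end{equation}
For any solution $b$ we have $[\ell(v),\ell(w)]=\ell(b(v)w-b(w)v)$, and hence
\begin{equation}\label{chi2}
\chi(\ell(v))=g(\tau(b),v)\qquad(v\in V).
\end{equation}
By (\ref{chi1}) and (\ref{chi2}), the condition $\tau(\beta)=0$ is equivalent to $\tau(b)=(n-1)x$. Under it, $b$ determines $x$, and then $\fl$ determines $X$, $\beta$ and $N$. This proves injectivity.

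Now let $b$ be any solution. Then $\fl_e=0$, so Lemmas \ref{pf} and \ref{semi} apply. They give an admissible null vector $y$. Hence $P(y)\neq0$, so $j=0$ and $\delta=n-1$. With $x=u-e$ and $\ell(v)e=-tv$ we obtain
\[
\chi(\ell(v))=-\frac{g(\nabla f(e),-tv)}{f(e)}=(n-1)\,g(x,v).
\]
Thus $\ker\chi$ consists of the elements of $\fl$ with no $K$-component. Since $\fl$ is complementary to $\fs_y=o(E)\oplus\Om_{y,E}$, the ideal $\ker\chi$ has the form $\{Y_v:v\in E\}$. Since $Dy=-y$ and $Du=u$, we have $D=K+X$ with $X\in o(E)$. So $\fl$ is spanned by elements (\ref{basis}), and $\tau(\beta)=0$ by (\ref{chi1}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
By (\ref{weights}), $\exp(-sX)$ fixes $x$ and $X$ and multiplies $\beta$ and $N$ by $\exp(-s)$ and $\exp(-2s)$. This gives 1, and shows that $\beta=0$ and $N=0$ on a closed orbit. Under the hypothesis of 2, (\ref{weights}) gives $\beta=0$, and then (\ref{gauss}) gives $N=0$. For 3, note that $x$ and $X$ depend continuously on $b$, that $O(V)$ is transitive on $\{x:g(x,x)=-t\}$, and that an adjoint orbit of $O(E)$ is closed exactly when it is semisimple.
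\end{proof}

\section{The proof under (C)}

\subsection{Invariant subspaces}\label{inv}

Let $\iota\leq3$. By Lemma~\ref{semi} we may assume that there is no proper semi-invariant. By Lemma~\ref{pf}, $\fl$ is not reductive. We regard elements of the symmetric powers $S^jW$ as polynomials on $W$.

\begin{Lem}\label{minimal}
Every minimal non-zero $\fl$-invariant subspace $U\subset W$ is isotropic, has dimension $2$ or $3$, and satisfies $\fl|_U\supset sl(U)$.
\end{Lem}

\begin{proof}
We have $U\neq W$, because $\fl$ is not reductive. If $U$ were non-degenerate, then $Q$ composed with the orthogonal projection onto $U$ would be a proper semi-invariant. So $U$ is isotropic and $\dim U\leq3$. If $\dim U=1$, or if the irreducible algebra $\fl|_U$ does not contain $sl(U)$, then $\fl|_U$ lies in one of the conformal algebras $co(1)$, $co(2)$, $co(3)$, $co(2,1)$. It then preserves a line in $S^2U$, which again gives a proper semi-invariant.
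\end{proof}

Fix such a $U$. Note that $e\notin U^\perp$, since $\R e+\fl e=W$. Choose a Levi subalgebra of $\fl$, and in it a simple ideal $\fa$ which maps isomorphically onto $sl(U)$. By complete reducibility there is a decomposition
\[
W=U\oplus W_0\oplus U',\qquad U'\text{ isotropic},\quad W_0=(U+U')^\perp,
\]
invariant under the Levi subalgebra. The stabilizer of $U$ in $\fs$ is
\[
\fp=\fp_{\ev}\oplus\Om_{U,W_0},\qquad\fp_{\ev}=gl(U)\oplus o(W_0)\oplus\Om_{U,U},
\]
and $[\Om_{v,w},\Om_{v',w'}]=-g(w,w')\Om_{v,v'}$ for $v,v'\in U$, $w,w'\in W_0$.

The Witt index of $W_0$ is at most $3-\dim U$. If $\dim U=3$, then $W_0$ is definite and $\fa$ acts trivially on it. If $\dim U=2$, the positive weight spaces of $\fa\cong sl(2,\R)$ in $W_0$ span an isotropic subspace, which has dimension at most one. This leaves two cases:
\begin{enumerate}
\item[(I)] $\fa$ acts trivially on $W_0$;
\item[(II)] $\dim U=2$ and $W_0=W_1\oplus W_2$, where $W_1\cong S^2U$ and $W_2$ is trivial and definite.
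\end{enumerate}
In both cases the $\fa$-modules $\fp_{\ev}$ and $\Om_{U,W_0}$ have no irreducible constituent in common. Hence
\[
\fl=\fl_{\ev}\oplus M,\qquad\fl_{\ev}\subset\fp_{\ev},\qquad M=[\fa,M]\subset\Om_{U,W_0}.
\]

In case (I), $M=\Om_{U,W'}$ for an $\fl_{\ev}$-invariant subspace $W'\subset W_0$. The subspace $W_0\cap W'^\perp$ is $\fl$-invariant and contains no isotropic plane, so it is zero by Lemma~\ref{minimal}. Thus $M=\Om_{U,W_0}$. Also $\Om_{U,U}\subset\fl$. Indeed, if $W_0\neq0$ this space is $[M,M]$. If $W_0=0$, it is an irreducible $\fa$-module which meets $\fl$ non-trivially, because $\fl$ is not reductive. So in case (I)
\begin{equation}\label{big}
\fl\supset sl(U)\oplus\Om_{U,W_0}\oplus\Om_{U,U}.
\end{equation}

\subsection{$\dim U=3$}

We show that this does not occur. Choose $u\in U$ with $g(u,e)=t$, and put $x=u-e$, $U_0=U\cap V$. Then $\dim U_0=2$, and $x\in V$ is non-null and orthogonal to $U_0$. Write $V=U_0\oplus(\R x\oplus V_0)\oplus U_0'$, with $U_0'$ isotropic and orthogonal to $x$, and $V_0$ orthogonal to the other summands. The space $V_0\cong U^\perp/U$ is definite. We have
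\[
\fp\cap\fh=\{Y\in\fh:YU_0\subset U_0,\ Yx\in U_0\}=gl(U_0)\oplus o(V_0)\oplus M'\oplus\R z,
\]
where $M'=\Om_{U_0,\R x+V_0}$ and $\R z=\Om_{U_0,U_0}$. By (\ref{big}), $\fl$ contains every element of $\fp$ which is traceless on $U$ and zero on $U^\perp/U$. So $\fl_e$ contains $sl(U_0)\oplus M'\oplus\R z$. The centralizer of $z$ in $\fl_e$ has codimension at most one and is of the form
\[
\ff=sl(U_0)\oplus\fk\oplus M'\oplus\R z,\qquad\fk\subset o(V_0).
\]
Lemma~\ref{trace} gives $\omega(z,\ff)=0$. Since $\omega$ is non-degenerate on $\fl_e$, the algebra $\ff$ is the $\omega$-orthogonal space of $z$. Hence $\omega$ induces a non-degenerate cocycle on $\ff/\R z$. This algebra is unimodular, as $\fk$ is compact, and it is not solvable. This contradicts Theorem~\ref{chu}.

\subsection{$\dim U=2$}

Let $z$ span $\Om_{U,U}$. Then $[Y,z]=\nu(Y)z$ for $Y\in\fl$, where $\nu(Y)=\tr Y|_U$.

\begin{Lem}
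$z\in\fl$ and $\omega(z,\ker\nu)=0$.
\end{Lem}

\begin{proof}
It suffices to find a non-zero $\fl_{\ev}$-invariant subspace $M'\subset M$ on which the bracket is non-degenerate. Then $z\in\fl$, and we apply Lemma~\ref{trace} to $\ff=\ker\nu$, which satisfies $\ff=(\ff\cap\fl_{\ev})\oplus M$ and $M\subset[\ff,\ff]$. In case (I) take $M'=M$.

In case (II), $W_0$ has no non-zero isotropic $\fa$-invariant subspace. So $\fl_{\ev}$ acts completely reducibly on $U\oplus W_0$, and $\fl_{\ev}/(\fl_{\ev}\cap\R z)$ is reductive. The image of $\fa$ is an ideal in it. Consequently $\fl_{\ev}$ is the sum of $\fa$ and of its centralizer, so
\[
\fl_{\ev}\subset\fa\oplus\R\,{\rm id}_U\oplus o(W_2)\oplus\R z .
\]
The $\fa$-module $\Om_{U,W_0}$ is the sum of one four-dimensional irreducible module $M'$ and of two-dimensional ones. Hence $M'$ is $\fl_{\ev}$-invariant and the bracket is non-degenerate on it. We must show that $M'\subset M$.

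Let $f$ be a non-zero $\fa$-invariant element of $S^2U\cdot W_1\subset S^3W$. Its line is preserved by $\fl_{\ev}$. It is not divisible by $Q$, since it lies in $S^3(U^\perp)$. The map $m\mapsto mf$ is an $\fa$-morphism from $\Om_{U,W_0}$ to $S^3U$, so it vanishes on the two-dimensional submodules. If $M'\not\subset M$, then $Mf=0$ and $f$ is a proper semi-invariant, contrary to our assumption.
\end{proof}

Thus $\omega(z,\cdot)$ is a multiple of $\nu$. We have $z\notin\fl_e$, because $e\notin U^\perp$, and $d\eta(z,\cdot)=\eta(z)\nu$. After a translation we may therefore assume that $\omega(z,\fl)=0$.

Put $\fm=\{Y\in\fl:Ye\in U\}$ and $U_0=U\cap e^\perp=\R\,ze$. For $w\in e+U$ we have $\fl_w\subset\fm$ and $\fm w\subset U\cap w^\perp=\R\,zw$. Hence $\fm=\fl_w\oplus\R z$. As $\omega$ descends to $\fm/\R z$, every $w\in e+U$ is admissible.

Choose $u\in U$ with $g(u,e)=t$. Then $y=2e-u$ is null and admissible. The element $D$ of (\ref{D}) satisfies $[D,\fm]\subset\fm$ and $\omega(D,\fm)=0$. Since $D_{\sem}y=-y$, the operator $D_{\sem}$ preserves $U_0=U\cap y^\perp$ and acts as $1$ on $U/U_0$. So $D_{\sem}u'=u'$ for some $u'\in u+U_0$. The vector $\frac12(u'+y)$ lies in $e+U_0$, hence equals $\exp(sz)e$ for some $s$. The transformation $\exp(-sz)$ preserves $\fl$, $\omega$ and $\fm$. It carries $u'$, $y$, $D$ to data which satisfy the hypotheses of Lemma~\ref{grading}. This settles case (C).

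\subsection{An example with $\iota=4$}

Let $W=\R^4\oplus(\R^4)^*$ with $Q(v,\phi)=\phi(v)$. Let $\epsilon_j$, $\epsilon^j$ be the standard dual bases and $E_{ij}$ the matrix units. Let $\fl\subset sl(4,\R)\subset o(W)$ be the stabilizer of the plane $\langle\epsilon_1,\epsilon_2\rangle$; it has dimension $11$. The vector $w_s=(\epsilon_4+s\epsilon_1,\epsilon^1)$ has $Q(w_s)=s$. Its stabilizer in $\fl$ has the basis
\[
Z_0=E_{22}-E_{33},\qquad Z_1=E_{21}-sE_{24},\qquad Z_2=E_{43},\qquad Z_3=E_{23},
\]
with the non-zero brackets
\[
[Z_0,Z_1]=Z_1,\qquad[Z_0,Z_2]=Z_2,\qquad[Z_0,Z_3]=2Z_3,\qquad[Z_1,Z_2]=-sZ_3 .
\]
In particular $\fl w_s=w_s^\perp$ for all $s$. The cocycle $\omega(Y,Y')=[Y,Y']_{23}$ is non-degenerate on $\fl_{w_1}$. Taking $e=w_1$, we obtain a solution $r$ with $(p,q)=(3,4)$ and $t=1$.

Suppose that a standard solution $r_0$ is a limit of solutions equivalent to $r$. As we saw in the proof of Lemma~\ref{grading}, $\La_{r_0}$ is transversal to $\fg_{e-x}$. This is an open condition, so some solution equivalent to $r$ has an admissible null vector. Hence there is a null $y$ such that $\fl y=y^\perp$ and $\fl_y$ carries a non-degenerate cocycle.

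The complex null cone is irreducible, so the parabolic subgroup of $SL(4,\C)$ with Lie algebra $\fl\otimes\C$ has only one open orbit in it. Therefore $\fl_y\otimes\C\cong\fl_{w_0}\otimes\C$. But for $s=0$ the elements $Z_1,Z_2,Z_3$ commute and have positive weights under $Z_0$. By the cocycle identity, every $2$-cocycle vanishes on their span and is therefore degenerate. This contradiction completes the proof of Theorem~\ref{main}. \qed

\section{The proof for $n=4$}

\subsection{$c\neq0$}

For $n=4$ a proper semi-invariant always exists. Otherwise Sect.~\ref{inv} gives $\dim U=2$, $\dim W_0=1$ and the inclusion (\ref{big}). The right side of (\ref{big}) is unimodular and has codimension one in $\fp$. So $\fl=\fp$ by Lemma~\ref{pf}, and $\dim\fl_e=7-4$ is odd, which is impossible.

By Lemma~\ref{semi}, $\fl_e\subset o(E)$ and $D=K+X$. Since $\omega(D,\fl_e)=0$, the element $D$ preserves $\omega|_{\fl_e}$, so $Xc=0$. If $c\neq0$, then $\fl_e$ is a two-dimensional subalgebra of $o(E)$. Hence $E$ is indefinite and $c=H\wedge X_+$ in a suitable basis. Now $Xc=0$ means $X=\alpha X_+$. Then $X_{\sem}=0$, and the normal form reduces to $r_0$. This is row 6.

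\subsection{$c=0$}

We first find $b$ from Theorem~\ref{bthm}. The eigenvalues of $X$ on $E$ are $0,\pm\lambda$, with $\lambda$ real or imaginary. If $\lambda$ is real and non-zero, we may take $X=\lambda H$ with $\lambda>0$. If $\beta=0$, then $N=0$ and $b=b_x+x\wedge X$. If $\beta\neq0$, then (\ref{weights}) forces $\lambda=\frac12$ or $\lambda=1$.

For $\lambda=\frac12$, $\beta$ is a multiple of $e_+\wedge X_+$. We make the coefficient $1$ by rescaling $e_\pm$ and changing the sign of $e_1$ if necessary. All conditions of Theorem~\ref{bthm} hold with $N=0$. This gives the $b$ of row 4; the ideal $\ker\chi$ is the Heisenberg algebra.

For $\lambda=1$, $\beta$ is a combination of $e_+\wedge H$ and $e_1\wedge X_+$. The condition $\tau(\beta)=0$ leaves only the multiples of $e_+\wedge H-\varepsilon\,e_1\wedge X_+$. The coefficient can be made $1$, and $\beta$ determines $N$. So this case contains at most one orbit.

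To identify that orbit, observe that $(X,\beta,N)=(H,\,e_+\wedge H,\,0)$ satisfies (\ref{weights})--(\ref{codazzi}). By the first part of the proof of Theorem~\ref{bthm}, which did not use $\tau(\beta)=0$, the $b$ of row 5 is a solution. The non-zero brackets of its algebra $\fl$ are
\[
[D,Y_{e_+}]=2Y_{e_+},\qquad[D,Y_{e_1}]=Y_{e_1},\qquad[Y_{e_-},Y_{e_+}]=Y_{e_+}.
\]
This algebra has no nilpotent ideal of dimension three, unlike those found before. So it represents the remaining orbit.

It remains to find $a$. By Proposition~\ref{dict}, the possible $a$ modulo translations are the classes in $H^2(\fl,\R)$, where $V$ is identified with $\fl^*$. Each class has a representative in the generalized kernel of $D$. In all the cases above $\fl$ is spanned by elements (\ref{basis}) with $N=0$, and the eigenvalues of $\ad D$ are $0$, $1+\lambda$, $1$, $1-\lambda$. Two of these have sum zero only when $\lambda=1$ or $\lambda=2$.

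For $\lambda=1$, the $2$-forms of weight zero are the multiples of $x\wedge e_+$. They are closed, because $x$ and $e_+$ are closed. For $\lambda=2$, they are the multiples of $e_1\wedge e_+$. They are closed, because $\ker\chi$ is then abelian. In both cases the $1$-forms of weight zero are closed, so these classes are non-zero. When $b=b_x+\lambda\,x\wedge H$, a non-zero coefficient of $a$ can be made $1$ by rescaling $e_\pm$.

We have obtained rows 1--5. The six rows are distinguished by $c$, by the orbit of $b$, and by whether the class of $a$ vanishes. This proves Theorem~\ref{four}. \qed

\section{Final remarks}

\begin{enumerate}
\item The trace of $\ad(Y+\xi)$ on $\La_r$ is $\chi(Y)+\tr(Y|_{\fl^\circ})=2\chi(Y)$. By Lemma~\ref{pf}, the dual of a non-triangular Lie bialgebra structure on $\fg$ is never unimodular when $n\geq4$. This needs none of the hypotheses (A)--(C).

\item A solution $b$ is the Levi-Civita connection of a left-invariant metric of constant curvature $t$, and by (\ref{chi2}) $\tau(b)$ is the modular vector. Identity (\ref{length}) shows that no unimodular Lie algebra of dimension at least four carries such a metric, in any signature. In particular no perfect one does, which answers in these dimensions a question of \cite{Bou}. The groups $SU(2)$ and $SL(2,\R)$ show that $n\geq4$ is necessary. Theorem~\ref{bthm} may be compared with the rank-one Einstein extensions of \cite{CR}, where solvability and the form of the extension are assumptions.

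\item Theorem~\ref{bthm} does not list the solutions of (\ref{weights})--(\ref{codazzi}), and a list valid in all signatures cannot be expected. Let $A$ be a nilpotent associative algebra and $E=A\oplus A^*$. Let $X$ be $-1$ on $A$ and $1$ on $A^*$. Let $\beta$ vanish on $A^*$ and send $v\in A$ to the left multiplication by $v$, an element of $gl(A)\subset o(E)$. All conditions of the theorem hold with $N=0$. Since the centralizer of $X$ in $O(E)$ is $GL(A)$, two such solutions are equivalent exactly when the algebras are isomorphic. A list of all orbits would therefore contain the classification of nilpotent associative algebras.

\item The triangular case $t=0$ has not been considered here. For $\iota\geq4$ we have no description of the solutions which lack a normal form, beyond the fact that they violate (A) and (B). We do not know whether such solutions exist for even $n$.
\end{enumerate}

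\end{document}
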